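\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Esq}{E_{\mathrm{sq}}}

\begin{document}

\title{Faithful Graph-Spectral Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest eigenvalue of a graph weighted by bipartite entanglement was recently proposed as a multipartite entanglement measure. We show that it can grow under local operations and classical communication (LOCC) and can vanish on entangled states. We construct a graph-spectral measure with neither defect, using minimum cuts of conditional mutual information as edge weights. For every subsystem family it is convex and LOCC monotone, and we determine exactly where it vanishes. The main step is a proof that multipartite squashed entanglement is zero only on fully separable states, a problem left open by Li and Winter. Our bound is polynomial in the number of parties, the local dimensions, and the distance to separability. It follows from a dimension-independent converse to monogamy: a state with little squashed entanglement is close to one in which all parties can be extended to many copies at once. For two parties, the method improves the known dependence on the number of copies from linear to square root, which is optimal.
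\end{abstract}

\maketitle

Entanglement shared by many parties is a resource for quantum networks, cryptography, and computation \cite{Horodecki2009}. A measure of it should be convex and should not increase under local operations and classical communication (LOCC). It should also be faithful, that is, zero on separable states and only there \cite{Vedral1997,Vidal2000}. With three or more parties, these conditions cannot be checked one pair of subsystems at a time. One party can entangle two others by announcing a measurement result, and a state can be separable across every cut without being fully separable \cite{Bennett1999}.

Many multipartite measures are available \cite{Ma2024}. Distance-based and geometric measures are faithful by construction \cite{Vedral1997,Wei2003}, while residual tangles express the monogamy of qubits \cite{Coffman2000,Osborne2006}. For two parties, squashed entanglement has both features. It is additive \cite{CW2004}, monogamous in every dimension \cite{KW2004}, and faithful \cite{BCY2011,LW2014,BT2024}. Its multipartite version \cite{Yang2009,Avis2008} is known to be a convex and additive LOCC monotone.

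Li and Winter asked whether the multipartite version is faithful \cite{LW2018}, and to our knowledge the question has remained open. They proposed extracting many copies of each party from the conditioning system with recovery maps \cite{FR2015}, but could not exclude that the maps for different parties disturb one another. Faithfulness is known for the conditional entanglement of multipartite information \cite{Wilde2015a}, now with dimension-independent constants \cite{Yang2026,Guo2026}. That quantity is an upper bound on squashed entanglement and can exceed it by an unbounded factor \cite{Yang2026,Guo2026}, so these results do not answer the question.

Azimi-Mousolou recently introduced the graph-spectral entanglement (GSE) $E_\Lambda$ \cite{GSE}. Blocks of parties from a family $\Lambda$ form the vertices of a graph. Two disjoint blocks are joined by an edge weighted with the bipartite entanglement of their reduced state, and $E_\Lambda$ is the largest eigenvalue of the adjacency matrix. Reference~\cite{GSE} states that $E_\Lambda$ is LOCC monotone, and that it detects every state that is not fully separable once $\Lambda$ includes all bipartitions. The End Matter gives counterexamples to both statements, valid for every faithful bipartite measure.

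In this Letter, we construct a graph-spectral measure that does have these properties. Proving its faithfulness amounts to solving the problem of Li and Winter, which we do with explicit bounds for any number of parties. We also obtain a quantitative monogamy relation together with a converse.

Two changes to the graph are needed. Each edge is weighted by a minimum cut of the whole system, which accounts for help from the other parties. All cuts are then conditioned on one common auxiliary system, which exposes entanglement that no single cut detects.

\textit{Definition.---}
Let $\rho$ be a state of the parties $[N]=\{1,\dots,N\}$, with finite dimensions $d_1\ge\dots\ge d_N$. An extension of $\rho$ is a state $\omega$ with $\Tr_R\omega=\rho$, where $R$ has finite but unrestricted dimension. Entropies $H$ are in nats, and $H(S|R)=H(SR)-H(R)$. For disjoint $S,U\subseteq[N]$ and a partition $\pi$ of $[N]$, set
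\begin{align}
I(S:U|R)&=H(S|R)+H(U|R)-H(SU|R),\\
T_\pi(\omega)&=\sum_{U\in\pi}H(U|R)-H([N]|R).
\end{align}
We write $T$ when $\pi$ consists of single parties. The multipartite squashed entanglement \cite{Yang2009,Avis2008} is
\begin{equation}
\Esq(\rho)=\tfrac12\inf_\omega T(\omega).
\end{equation}

Let $\Lambda$ be a family of nonempty subsets of $[N]$, called blocks. An edge is a pair of disjoint blocks, and we assume there is at least one. As in Ref.~\cite{GSE}, $\mathcal S_n$ is the family of all blocks of size at most $n$. For an edge $\{B,B'\}$, define
\begin{equation}
\mu_{BB'}(\omega)=\min_{S\supseteq B,\ S\cap B'=\emptyset}\ \tfrac12 I(S:\bar S|R)_\omega ,
\label{eq:cut}
\end{equation}
where $\bar S=[N]\setminus S$. For overlapping blocks put $\mu_{BB'}=0$.

A \emph{squashing} of $\rho$ is a finite ensemble $\mathcal W=\{p_x,\omega^x\}$ with $\sum_xp_x\Tr_R\omega^x=\rho$. Appending the label $x$ to $R$ turns it into a single \emph{flagged} extension, whose conditional entropies are the ensemble averages. The entanglement matrix $\mathcal M_\Lambda(\mathcal W)$ has entries $\sum_xp_x\mu_{BB'}(\omega^x)$, and is symmetric and entrywise nonnegative. The \emph{squashed GSE} is
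\begin{equation}
G_\Lambda(\rho)=\inf_{\mathcal W}\lambda_{\max}\bigl[\mathcal M_\Lambda(\mathcal W)\bigr].
\end{equation}

A state is \emph{$k$-extendible} if there is a state on $k$ copies of every party that reduces to it whenever one copy of each party is selected \cite{DPS2005}. We denote by $\delta_k(\rho)$ the trace distance $\frac12\|\cdot\|_1$ from $\rho$ to the $k$-extendible states, and by $\delta(\rho)$ its trace distance to the fully separable states. Finally, let $d=\prod_id_i$ and $D=\sum_{i\ge2}d_i^2$.

\textit{Property.---}
The squashed GSE has the following properties. Items 2, 4, 5, and 7 are proved in the End Matter.

\begin{enumerate}
\item \textit{Nonnegativity and consistency:}
$G_\Lambda\ge0$. For $\Lambda=\{S,\bar S\}$, the largest eigenvalue is $\frac12I(S:\bar S|R)$ for the flagged extension, so $G_\Lambda$ is the bipartite squashed entanglement.

\item \textit{Separability:}
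If $\Lambda$ contains the single parties, then $G_\Lambda(\rho)=0$ exactly when $\rho$ is fully separable, and
\begin{equation}
G_\Lambda(\rho)\ge\frac2N\Esq(\rho)\ge\frac{\delta(\rho)^5}{80N^3D^3}.
\label{eq:sep}
\end{equation}
The zero set and the corresponding bound for an arbitrary family are given in the End Matter.

\item \textit{Invariance:}
Reordering the blocks preserves the spectrum, and local unitaries preserve all entropies. Neither changes $G_\Lambda$.

\item \textit{Convexity:}
$G_\Lambda(\sum_jw_j\rho_j)\le\sum_jw_jG_\Lambda(\rho_j)$ for all probabilities $w_j$.

\item \textit{Monotonicity:}
$G_\Lambda(\mathcal L[\rho])\le G_\Lambda(\rho)$ for every finite LOCC protocol $\mathcal L$ among the $N$ parties.

\item \textit{Inclusion and comparison:}
If $\Lambda_1\subseteq\Lambda_2$, then $G_{\Lambda_1}\le G_{\Lambda_2}$, by the principal-submatrix argument of Ref.~\cite{GSE}. Strong subadditivity gives $\mu_{BB'}\ge\frac12I(B:B'|R)$. Hence $G_\Lambda\ge E_\Lambda$ when $E_\Lambda$ is built from bipartite squashed entanglement.

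\item \textit{Monogamy:}
If $\rho$ is $k$-extendible, then
\begin{equation}
G_{\mathcal S_1}(\rho)\le\frac{(N-1)\ln d}{k}.
\label{eq:mono}
\end{equation}
\end{enumerate}

The difficult property is separability. It rests on the following converse to Eq.~\eqref{eq:mono}, which involves no dimensions.

\textbf{Theorem} (Converse to monogamy).
\textit{For every $N$-partite state $\rho$ and every integer $k\ge1$,
\begin{equation}
\delta_k(\rho)^2\le5N^2k^3\,\Esq(\rho).
\label{eq:main}
\end{equation}
For $N=2$, let $\delta'_k$ be the corresponding distance when only one specified party is extended. Then
\begin{equation}
\delta'_k(\rho)^2\le2k\,\Esq(\rho),
\label{eq:two}
\end{equation}
and $2k$ cannot be replaced by a dimension-independent factor that is $o(k)$.}

\textbf{Corollary} (Faithfulness).
\textit{For every $N$-partite state,
\begin{equation}
\Esq(\rho)\ge\frac{\delta(\rho)^5}{160N^2D^3}.
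\label{eq:faith}
\end{equation}
In particular, multipartite squashed entanglement vanishes only on fully separable states.}

For $N$ qubits $D<4N$, so the bound is of order $(\delta/N)^5$ although the Hilbert space is exponentially large. The End Matter derives the Corollary from the Theorem and a known de Finetti argument.

To prove the Theorem, we follow the plan of Ref.~\cite{LW2018} and generate copies by recovery maps. We control their mutual disturbance by writing them as products of operators whose factors can be reordered. Fix an invertible extension $\omega$. Let $\omega_S$ be its marginal on the parties $S$ \emph{together with} $R$, so that $\omega_\emptyset$ is the state of $R$. Put $z=\frac12+it$ with $t$ real.

A \emph{letter} of type $S$ is the operator $\psi_S=\omega_S^z$, acting on $R$ and on its own copy of the parties $S$. For operators $X,Y$ that share only the system $R$, define the associative product
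\begin{equation}
X\star Y=X\,\omega_\emptyset^{-z}\,Y.
\end{equation}
A \emph{word} is a $\star$ product of letters on distinct copies, and the empty word is $\omega_\emptyset^z$. Letters keep their copies when they are moved. Multiplication by a letter is a dilation of a rotated Petz recovery map \cite{Wilde2015b,Junge2018}.

Since $z+\bar z=1$, induction on the length shows that a word $W$ with copies $C$ satisfies
\begin{equation}
\Tr_CWW^\dagger=\Tr_CW^\dagger W=\omega_\emptyset.
\label{eq:marg}
\end{equation}
Therefore $\|W\|_2=1$, and for any $X$ on $R$ and other copies,
\begin{equation}
\|W\star X\|_2=\|X\star W\|_2=\|X\|_2.
\label{eq:iso}
\end{equation}
Each Hilbert--Schmidt norm is taken over the systems on which its argument is defined. By Eq.~\eqref{eq:iso}, the error made in replacing a segment of a word does not depend on the surrounding letters. We average such errors over $t$ using
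\begin{equation}
\|X\|_\beta^2=\int_{\mathbb R}\beta(t)\|X(t)\|_2^2\,dt,\quad
\beta(t)=\frac{\pi}{1+\cosh2\pi t},
\end{equation}
where $\beta$ is a probability density.

\textbf{Lemma} (Exchange).
\textit{Let $W=\psi_{S_1}\star\dots\star\psi_{S_m}$, let $U$ be disjoint from every $S_j$, and put $J=\sum_jI(S_j:U|R)$. Define
\begin{equation}
Y=\omega_{S_1U}^z\,\omega_U^{-z}\,\omega_{S_2U}^z\cdots\omega_U^{-z}\,\omega_{S_mU}^z,
\label{eq:Y}
\end{equation}
where all factors share one copy of $U$. Then
\begin{equation}
\|W\star\psi_U-Y\|_\beta^2\le J,\qquad
\|\psi_U\star W-Y\|_\beta^2\le J.
\label{eq:exch}
\end{equation}}

The proof is in the End Matter. The Lemma allows two operations on words. We can \emph{move} $\psi_U$ across all of $W$ with error at most $2\sqrt J$. Taking $m=1$, we can also \emph{merge} $\psi_S\star\psi_U$ into $\psi_{S\cup U}$ with error at most $\sqrt{I(S:U|R)}$.

\textit{Proof of the Theorem.}
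Let $\omega$ extend $\rho$. In fixed dimensions $T$, $\delta_k$, and $\delta'_k$ are continuous, so it suffices to bound the distances in terms of $T(\omega)$ for invertible $\omega$. Define
\begin{equation}
\Psi=\psi_1^{\star k}\star\dots\star\psi_N^{\star k},\quad
\Omega=\int\beta(t)\Tr_R[\Psi\Psi^\dagger]\,dt.
\end{equation}
Then $\Omega$ is a state on $k$ copies of every party. Select one copy of each, and write $\psi_i^{\star k}=P_i\star\psi_i\star Q_i$ with the selected letter in the middle. We transform $\Psi$ into
\begin{equation}
\Phi=P_1\star\dots\star P_N\star\psi_{[N]}\star Q_1\star\dots\star Q_N
\end{equation}
in steps $i=2,\dots,N$. Omitting stars, the word before step $i$ begins with
\begin{equation}
P_1\cdots P_{i-1}\,\psi_{[i-1]}\,Q_1\cdots Q_{i-1}\,P_i\,\psi_i\,Q_i .
\end{equation}
Put
\begin{equation}
g_i=I(i:[i-1]|R),\quad h_i=(k-1)\sum_{l<i}I(i:l|R).
\end{equation}
Move the letters of $P_i$ one at a time to the left across $\psi_{[i-1]}Q_1\cdots Q_{i-1}$. There are at most $k-1$ of them, and each costs at most $2\sqrt{g_i+h_i}$. Next move the selected $\psi_i$ across $Q_1\cdots Q_{i-1}$ and merge it with $\psi_{[i-1]}$. This costs at most $2\sqrt{h_i}+\sqrt{g_i}\le\sqrt{5(g_i+h_i)}$. The error of step $i$ is thus at most $k\sqrt{5(g_i+h_i)}$.

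The sum of the $g_i$ telescopes to $T$. Strong subadditivity then gives $T\ge\sum_{i\ne1}I(i:1|R)$, and the same holds with any party in place of $1$. Adding these $N$ inequalities yields $\sum_i\sum_{l<i}I(i:l|R)\le NT/2$. Hence $\sum_i(g_i+h_i)\le kNT/2$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\|\Psi-\Phi\|_\beta^2\le5N^2k^3\,T/2.
\end{equation}

The marginal of $\Phi\Phi^\dagger$ on the selected copies is exactly $\rho$. Indeed, by Eq.~\eqref{eq:marg}, tracing the copies in the $Q_i$ removes those words and leaves $\omega$ in the middle. Tracing $R$ and the copies in the $P_i$ then removes the remaining words. For unit Hilbert--Schmidt norm we have
$\frac12\|\Psi\Psi^\dagger-\Phi\Phi^\dagger\|_1\le\|\Psi-\Phi\|_2$.
So the selected marginal of $\Omega$ is within trace distance $\|\Psi-\Phi\|_\beta$ of $\rho$.

This holds for all $k^N$ selections with the same $\Omega$. Averaging $\Omega$ over permutations of each party's copies shows that the mean of these marginals is $k$-extendible, and it obeys the same bound by convexity. The infimum over $\omega$ proves Eq.~\eqref{eq:main}.

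For Eq.~\eqref{eq:two}, suppose party 1 is extended and take $\Psi=\psi_1^{\star k}\star\psi_2$. Replace the segment from the selected letter to the end by the operator $Y$ of Eq.~\eqref{eq:Y}. The squared error is at most $kI(1:2|R)=kT$. Tracing the unselected copies out of $YY^\dagger$, starting with the last, leaves $\omega$. The argument then concludes as before.

For optimality, let $\rho$ be the normalized antisymmetric projector in even local dimension $n$. It has $\Esq\le\ln(1+2/n)$ \cite{CSW2012}, and its expectation of the swap operator is $-1$. If one party is $k$-extendible, that expectation is at least $-(n-1)/k$, by twirling and the extendibility threshold for Werner states \cite{JV2013}. At $k=2n$ we get $\delta'_k\ge1/4$ and $k\Esq\le4$, so that $\delta_k'^{\,2}\ge k\Esq/64$. \hfill$\square$

Equations~\eqref{eq:sep}--\eqref{eq:main} relate the squashed GSE to shareability in both directions. A positive value limits the number of copies to which the parties can be extended, and a small value guarantees an approximate extension to many copies.

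They also give a bound from experimental data in any dimension. A $k$-extendible state has a local model for $k$ measurement settings per party, obtained by assigning one setting to each copy \cite{TDS2003}. Suppose that a Bell operator with these settings and norm at most one exceeds its local bound by $v>0$. Then $\delta_k\ge v/2$, and
\begin{equation}
G_{\mathcal S_1}(\rho)\ge\frac{v^2}{10N^3k^3}.
\end{equation}
Such violations occur even for three-qubit states that are separable across every cut \cite{VB2012}.

By Property 6, the residual hierarchy of Ref.~\cite{GSE} carries over as the nonnegative differences $G_{\mathcal S_n}-G_{\mathcal S_{n-1}}$. There is also a second residual, $G_\Lambda-E_\Lambda\ge0$. For $\Lambda\supseteq\mathcal S_1$, it is strictly positive on every entangled state that is separable across all cuts. All the residuals of Ref.~\cite{GSE} are zero on those states. We do not claim that these differences are themselves LOCC monotones.

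For two parties, Ref.~\cite{LW2018} proved $\delta_k'^{\,2}\le(k-1)^2\Esq/2$ in our units. Equation~\eqref{eq:two} reduces this to the optimal order in $k$. The Corollary is new for $N\ge3$, while for $N=2$ stronger bounds, quadratic in $\delta$, are known \cite{BCY2011,LW2014,BT2024}. Li and Winter anticipated a multipartite extension error proportional to $k\sqrt{\Esq}$. Ours is proportional to $k^{3/2}\sqrt{\Esq}$, and we do not know the optimal exponents in Eqs.~\eqref{eq:main} and \eqref{eq:faith}. As with squashed entanglement itself, evaluating $G_\Lambda$ on a mixed state involves an optimization of unbounded dimension.

In summary, minimum cuts with a common conditioning system turn the graph-spectral construction into a convex, LOCC monotone, and faithful measure with a quantitative monogamy relation. The underlying exchange estimate shows that recovery maps for different parties nearly commute along long sequences. This establishes the faithfulness of multipartite squashed entanglement.

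\begin{center}\textbf{End Matter}\end{center}

\section{Multipartite separability structure}

\textit{Proof of the Corollary.}
We use the de Finetti argument of Navascu\'es, Owari, and Plenio \cite{NOP2009}, as proposed in Ref.~\cite{LW2018}. Let $\sigma$ be $k$-extendible, with an extension $\Omega$ invariant under permutations of each party's copies. Vectorizing $\sqrt\Omega$ gives a purification in which party $i$ occupies the symmetric subspace of $k$ systems of dimension $n_i=d_i^2$. On this subspace, consider the measure-and-prepare channel
\begin{align}
X\mapsto{}&\binom{k+n_i-1}{k}\int d\phi\,\bra{\phi^{\otimes k}}X\ket{\phi^{\otimes k}}\,\ket\phi\bra\phi\nonumber\\
&=\frac{kX_1+\Tr[X]\,\openone}{k+n_i},
\end{align}
where $X_1$ is the marginal on one system. The equality holds because the Haar average of $(\ket\phi\bra\phi)^{\otimes(k+1)}$ is the normalized symmetric projector.

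Apply this channel to each party $i\ge2$, keep one copy of party 1, and discard the purifying systems. The output is fully separable. It is also a mixture containing $\sigma$ with weight
\begin{equation}
\prod_{i\ge2}\frac{k}{k+n_i}\ge1-\frac{D}{k+1}.
\end{equation}
Thus $\delta(\rho)\le\delta_k(\rho)+D/(k+1)$. If $\delta>0$, choose $k=\lfloor2D/\delta\rfloor$. Then $\delta_k\ge\delta/2$, and Eq.~\eqref{eq:main} gives $\delta^2/4\le5N^2(2D/\delta)^3\Esq$, which is Eq.~\eqref{eq:faith}. \hfill$\square$

\textit{Arbitrary families.}
Call a partition of $[N]$ \emph{admissible} if none of its parts meets both blocks of an edge. Call a state \emph{$\Lambda$-separable} if it is a mixture of states, each a product over some admissible partition. If $\Lambda\supseteq\mathcal S_1$, this is full separability. If $\Lambda$ is a partition, it is separability with respect to that partition.

Let $\delta_\Lambda$ be the trace distance to the $\Lambda$-separable states, and let $s$ be the largest block size. Let $D_\Lambda$ be the largest value of $D$ obtained by treating the parts of an admissible partition as parties. We show that $G_\Lambda$ vanishes exactly on the $\Lambda$-separable states, and that
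\begin{equation}
G_\Lambda(\rho)\ge\frac{\delta_\Lambda(\rho)^5}{80\,s\,|\Lambda|\,N^2D_\Lambda^3}.
\label{eq:general}
\end{equation}

If $\rho$ is $\Lambda$-separable, use its decomposition as a squashing with trivial $R$. For each member and each edge $\{B,B'\}$, the union of the parts meeting $B$ is an allowed cut in Eq.~\eqref{eq:cut} and carries no mutual information. Hence $G_\Lambda(\rho)=0$.

For the lower bound, fix a state $\omega$ and start from the partition with one part, for which $T_\pi=0$. As long as some part $U$ meets both blocks of an edge $\{B,B'\}$, split $U$ along a minimizing cut $S$ for that edge. This increases $T_\pi$ by
\begin{equation}
I(U\cap S:U\setminus S|R)\le I(S:\bar S|R)=2\mu_{BB'}.
\end{equation}
Afterwards, the members of $B\cap U$ never again share a part with a member of $B'$. Each edge is therefore used at most $s$ times. The process ends at an admissible partition with $\frac12T_\pi\le s\sum_{\text{edges}}\mu_{BB'}$.

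Apply this to every member of a squashing, obtaining partitions $\pi_x$. The Rayleigh quotient of the all-ones vector $\mathbf 1$ gives
\begin{equation}
\sum_x\frac{p_x}{2}T_{\pi_x}(\omega^x)
\le\frac s2\,\mathbf 1^{\mathsf T}\mathcal M_\Lambda\mathbf 1
\le\frac{s|\Lambda|}{2}\lambda_{\max}[\mathcal M_\Lambda].
\label{eq:ray}
\end{equation}
The Corollary, applied to the parts of $\pi_x$, gives
\begin{equation}
\delta_\Lambda(\Tr_R\omega^x)^5\le80N^2D_\Lambda^3\,T_{\pi_x}(\omega^x).
\end{equation}
Since $\delta_\Lambda^5$ is convex, averaging over $x$ proves Eq.~\eqref{eq:general}.

For $\Lambda=\mathcal S_1$, we have $s=1$ and $|\Lambda|=N$. The left side of Eq.~\eqref{eq:ray} is then $T/2$ for the flagged extension, so $\Esq\le\frac N2G_{\mathcal S_1}$. Inclusion monotonicity and the Corollary give Eq.~\eqref{eq:sep}.

\section{Network interpretation}

If $\rho$ is pure, every member of a squashing has the form $\rho\otimes\omega_R^x$. No optimization over squashings remains, and the edge weight is the smallest entanglement entropy of a cut separating the two blocks. This is the asymptotic rate at which they can distill entanglement with help from the other parties \cite{HOW2005}.

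For the $N$-qubit GHZ state every weight is $\ln2$, so $G_{\mathcal S_1}=(N-1)\ln2$. For $N/2$ disjoint Bell pairs the graph is a perfect matching, so $G_{\mathcal S_1}=\ln2$, while $\Esq=\frac N2\ln2$. The first inequality in Eq.~\eqref{eq:sep} is therefore tight for even $N$.

\section{Proofs of the Properties}

\textit{Convexity:}
Given squashings $\mathcal W_j$ of $\rho_j$, their union with weights $w_j$ is a squashing of $\sum_jw_j\rho_j$. Its matrix is $\sum_jw_j\mathcal M_\Lambda(\mathcal W_j)$. The claim follows from the convexity of $\lambda_{\max}$ on symmetric matrices.

\textit{Monotonicity:}
Let one party apply an instrument with classical outcome $Z$ to a state $\omega$. For any cut, we may call $S$ the side containing that party. As in Ref.~\cite{CW2004}, data processing and the chain rule give
\begin{equation}
I(S:\bar S|R)_\omega\ge I(SZ:\bar S|R)\ge I(S:\bar S|RZ),
\end{equation}
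where the last two terms refer to the output. Iterate this over the rounds of $\mathcal L$. If the complete record $y$ has probability $q_y$ and leaves the state $\omega^y$, then for every cut
\begin{equation}
\sum_yq_yI(S:\bar S|R)_{\omega^y}\le I(S:\bar S|R)_\omega .
\end{equation}
Choosing $S$ to be optimal for $\omega$ in Eq.~\eqref{eq:cut} gives $\sum_yq_y\mu_{BB'}(\omega^y)\le\mu_{BB'}(\omega)$.

Now run the protocol on each member of a squashing of $\rho$. The ensemble $\{p_xq_{y|x},\omega^{xy}\}$ is a squashing of $\mathcal L[\rho]$, and no entry of its matrix exceeds the original entry. The largest eigenvalue of a nonnegative matrix is monotone in its entries \cite{Horn2012}, which proves the claim. As in Ref.~\cite{GSE}, monotonicity here refers to the output of the channel. It is not asserted for the average of $G_\Lambda$ over outcomes.

\textit{Monogamy:}
Take a $k$-extension of $\rho$ and choose $j_1,\dots,j_N$ independently and uniformly from $[k]$. Let copy $j_i$ represent party $i$, place all earlier copies in $R$, and discard the later ones. After padding $R$ with pure states to a fixed size, this is a squashing of $\rho$.

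Fix all indices except $j_i$. By the chain rule, the sum over $j_i$ of $I(i:[N]\setminus\{i\}|R)$ is a single conditional mutual information, between all copies of party $i$ and the selected copies of the others. It is at most $2\ln d$. The cut $\{i\}$ therefore bounds every entry in row $i$ by $(\ln d)/k$. The largest eigenvalue is at most the largest row sum, which gives Eq.~\eqref{eq:mono}.

\section{Proof of the Lemma}

We use interpolation on a strip, the method behind the recovery bounds of Refs.~\cite{Wilde2015b,Junge2018,Faulkner2022}. The case $m=1$ is a Hilbert--Schmidt form of those bounds. The additional step is to express a whole word through a product of analytic contractions on one Hilbert space, so that squared errors add.

Abbreviate $e=\omega_\emptyset$, $b=\omega_U$, $a_j=\omega_{S_j}$, and $r_j=\omega_{S_jU}$. Here $a_j$ and $r_j$ act on the copy $C_j$ belonging to the $j$th letter, so $\Tr_{C_j}a_j=e$ and $\Tr_{C_j}r_j=b$. Let $z$ now be any complex number. For an operator $\xi$ on $UR$, define
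\begin{equation}
V_j(z)\,\xi=a_j^z\,e^{-z}\,\xi\,b^{z-1/2}\,r_j^{1/2-z},
\end{equation}
which is an operator on $C_jUR$.

The map $V_j(z)$ is a Hilbert--Schmidt isometry on both boundary lines of the strip $0\le\operatorname{Re}z\le\frac12$. For $\operatorname{Re}z=0$, the left factor $a_j^ze^{-z}$ is unitary, and the right factor preserves the norm because
$\Tr_{C_j}[b^{z-1/2}r_jb^{\bar z-1/2}]=\openone$.
For $\operatorname{Re}z=\frac12$, the right factor is unitary, and the left factor preserves the norm because
$\Tr_{C_j}[e^{-\bar z}a_je^{-z}]=\openone$.

Hence $\Gamma_j(z)=V_j(0)^\dagger V_j(z)$ is a contraction on both lines, and $\Gamma_j(0)$ is the identity. Explicitly,
\begin{equation}
\Gamma_j(z)\,\xi=\Tr_{C_j}\bigl[a_j^ze^{-z}\,\xi\,b^{z-1/2}r_j^{1-z}\bigr]\,b^{-1/2}.
\end{equation}
Using the Hilbert--Schmidt inner product, define
\begin{align}
f(z)&=\bigl\langle b^{1/2},\Gamma_1(z)\cdots\Gamma_m(z)\,b^{1/2}\bigr\rangle\nonumber\\
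&=\Tr\bigl[a_1^ze^{-z}\cdots a_m^ze^{-z}\,b^z\nonumber\\
&\qquad\quad\times r_m^{1-z}b^{z-1}r_{m-1}^{1-z}\cdots b^{z-1}r_1^{1-z}\bigr].
\label{eq:f}
\end{align}
This is a finite linear combination of exponentials with real exponents, so it is entire and bounded on the strip. It satisfies $f(0)=1$, and $|f|\le1$ on both boundary lines. Because every $\Gamma_j(0)$ is the identity, the product rule gives
\begin{align}
f'(0)&=\sum_j\Tr\bigl[r_j(\ln a_j-\ln e+\ln b-\ln r_j)\bigr]\nonumber\\
&=-J.
\end{align}

On the line $z=\frac12+it$ we have $1-z=\bar z$, and Eq.~\eqref{eq:f} becomes $f=\Tr[(W\star\psi_U)Y^\dagger]$. Both operators have unit norm. For $Y$, this follows by tracing $C_m,\dots,C_1$ out of $YY^\dagger$ in turn. The harmonic function $u=1-\operatorname{Re}f$ therefore satisfies
\begin{equation}
2u(\tfrac12+it)=\|W\star\psi_U-Y\|_2^2.
\end{equation}
It is bounded on the strip and nonnegative on the boundary. Dropping the line $\operatorname{Re}z=0$ from its Poisson representation gives, for $0<x<\frac12$,
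\begin{equation}
u(x)\ge\int_{\mathbb R}\frac{\sin2\pi x}{\cosh2\pi t+\cos2\pi x}\,u(\tfrac12+it)\,dt.
\end{equation}
Divide by $x$ and let $x\to0$. The left side tends to $J$, and Fatou's lemma yields
\begin{equation}
J\ge2\int\beta(t)\,u(\tfrac12+it)\,dt=\|W\star\psi_U-Y\|_\beta^2.
\end{equation}
This is the first inequality in Eq.~\eqref{eq:exch}. For the second, apply the first to the reversed word and take adjoints. Taking adjoints reverses the order of the factors and sends $t$ to $-t$, which leaves $\beta$ unchanged. \hfill$\square$

\section{Entanglement beyond bipartite edge weights}

We finally give the counterexamples to Properties 7 and 3 of Ref.~\cite{GSE}. Let $E$ be any faithful bipartite LOCC monotone, and let $E_0>0$ be its value on a Bell pair.

\textit{Failure of monotonicity.}
For $N\ge3$, every proper marginal of the $N$-qubit GHZ state is fully separable. Only complementary blocks can have a nonzero weight, and that weight is $E_0$. The graph is a matching, so $E_\Lambda\le E_0$ for every $\Lambda$, and $E_{\mathcal S_1}=0$.

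Let parties $3,\dots,N$ measure in the basis $\ket\pm$, announce their results, and reset their qubits. After a phase correction, parties 1 and 2 hold a Bell pair with certainty. Now $E_{\mathcal S_1}=E_0$. If $\Lambda$ contains $\{1\}$, $\{2\}$, and $\{2,3\}$, the graph contains a path of two edges of weight $E_0$, so $E_\Lambda\ge\sqrt2E_0$. Thus deterministic LOCC increases $E_\Lambda$ for every family $\mathcal S_n$, and also for the four-block family $\Delta$ studied in Ref.~\cite{GSE}. The proof given there treats the final state of two blocks as a function of their initial reduced state, which fails when other parties communicate with them. In the same protocol, $G_{\mathcal S_1}$ decreases from $(N-1)\ln2$ to $\ln2$.

\textit{Failure of faithfulness.}
Let $\Pi$ project onto the span of the three-qubit vectors
\begin{equation}
\ket{0,1,+},\quad\ket{1,+,0},\quad\ket{+,0,1},\quad\ket{-,-,-}.
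\end{equation}
Bennett \textit{et al.} showed that $\rho=(\openone-\Pi)/4$ is separable across each of the three cuts, although its range contains no fully product vector \cite{Bennett1999}. Every bipartite edge weight vanishes, so $E_\Lambda(\rho)=0$ for every family. Since $\rho$ is not fully separable, Eq.~\eqref{eq:sep} gives $G_{\mathcal S_1}(\rho)>0$. Each cut of this state can be squashed to zero by its own auxiliary system, but no sequence of auxiliary systems squashes all three at once.

\begin{thebibliography}{99}

\bibitem{Horodecki2009} R. Horodecki, P. Horodecki, M. Horodecki, and K. Horodecki, Quantum entanglement, Rev. Mod. Phys. \textbf{81}, 865 (2009).

\bibitem{Vedral1997} V. Vedral, M. B. Plenio, M. A. Rippin, and P. L. Knight, Quantifying entanglement, Phys. Rev. Lett. \textbf{78}, 2275 (1997).

\bibitem{Vidal2000} G. Vidal, Entanglement monotones, J. Mod. Opt. \textbf{47}, 355 (2000).

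\bibitem{Bennett1999} C. H. Bennett, D. P. DiVincenzo, T. Mor, P. W. Shor, J. A. Smolin, and B. M. Terhal, Unextendible product bases and bound entanglement, Phys. Rev. Lett. \textbf{82}, 5385 (1999).

\bibitem{Ma2024} M. Ma, Y. Li, and J. Shang, Multipartite entanglement measures: A review, Fundam. Res. \textbf{5}, 2489 (2025).

\bibitem{Wei2003} T.-C. Wei and P. M. Goldbart, Geometric measure of entanglement and applications to bipartite and multipartite quantum states, Phys. Rev. A \textbf{68}, 042307 (2003).

\bibitem{Coffman2000} V. Coffman, J. Kundu, and W. K. Wootters, Distributed entanglement, Phys. Rev. A \textbf{61}, 052306 (2000).

\bibitem{Osborne2006} T. J. Osborne and F. Verstraete, General monogamy inequality for bipartite qubit entanglement, Phys. Rev. Lett. \textbf{96}, 220503 (2006).

\bibitem{CW2004} M. Christandl and A. Winter, ``Squashed entanglement'': An additive entanglement measure, J. Math. Phys. \textbf{45}, 829 (2004).

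\bibitem{KW2004} M. Koashi and A. Winter, Monogamy of quantum entanglement and other correlations, Phys. Rev. A \textbf{69}, 022309 (2004).

\bibitem{BCY2011} F. G. S. L. Brand\~ao, M. Christandl, and J. Yard, Faithful squashed entanglement, Commun. Math. Phys. \textbf{306}, 805 (2011).

\bibitem{LW2014} K. Li and A. Winter, Relative entropy and squashed entanglement, Commun. Math. Phys. \textbf{326}, 63 (2014).

\bibitem{BT2024} M. Berta and M. Tomamichel, Entanglement monogamy via multivariate trace inequalities, arXiv:2304.14878.

\bibitem{Yang2009} D. Yang, K. Horodecki, M. Horodecki, P. Horodecki, J. Oppenheim, and W. Song, Squashed entanglement for multipartite states and entanglement measures based on the mixed convex roof, IEEE Trans. Inf. Theory \textbf{55}, 3375 (2009).

\bibitem{Avis2008} D. Avis, P. Hayden, and I. Savov, Distributed compression and multiparty squashed entanglement, J. Phys. A \textbf{41}, 115301 (2008).

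\bibitem{LW2018} K. Li and A. Winter, Squashed entanglement, $k$-extendibility, quantum Markov chains, and recovery maps, Found. Phys. \textbf{48}, 910 (2018), arXiv:1410.4184; see Theorem 1 and the Appendix.

\bibitem{FR2015} O. Fawzi and R. Renner, Quantum conditional mutual information and approximate Markov chains, Commun. Math. Phys. \textbf{340}, 575 (2015).

\bibitem{Wilde2015a} M. M. Wilde, Multipartite quantum correlations and local recoverability, Proc. R. Soc. A \textbf{471}, 20140941 (2015).

\bibitem{Yang2026} D. Yang, Conditional entanglement of mutual information is dimension-independent faithful, arXiv:2612.41308.

\bibitem{Guo2026} N. Guo, P. Yao, and H. Zhou, Exact multiplicativity under conjugate pairing: QMA($k$) parallel repetition, channel norms, and entanglement, arXiv:2612.47141.

\bibitem{GSE} V. Azimi-Mousolou, Graph-spectral entanglement, arXiv:2606.31453.

\bibitem{DPS2005} A. C. Doherty, P. A. Parrilo, and F. M. Spedalieri, Detecting multipartite entanglement, Phys. Rev. A \textbf{71}, 032333 (2005).

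\bibitem{Wilde2015b} M. M. Wilde, Recoverability in quantum information theory, Proc. R. Soc. A \textbf{471}, 20150338 (2015).

\bibitem{Junge2018} M. Junge, R. Renner, D. Sutter, M. M. Wilde, and A. Winter, Universal recovery maps and approximate sufficiency of quantum relative entropy, Ann. Henri Poincar\'e \textbf{19}, 2955 (2018).

\bibitem{CSW2012} M. Christandl, N. Schuch, and A. Winter, Entanglement of the antisymmetric state, Commun. Math. Phys. \textbf{311}, 397 (2012).

\bibitem{JV2013} P. D. Johnson and L. Viola, Compatible quantum correlations: Extension problems for Werner and isotropic states, Phys. Rev. A \textbf{88}, 032323 (2013).

\bibitem{TDS2003} B. M. Terhal, A. C. Doherty, and D. Schwab, Symmetric extensions of quantum states and local hidden variable theories, Phys. Rev. Lett. \textbf{90}, 157903 (2003).

\bibitem{VB2012} T. V\'ertesi and N. Brunner, Quantum nonlocality does not imply entanglement distillability, Phys. Rev. Lett. \textbf{108}, 030403 (2012).

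\bibitem{NOP2009} M. Navascu\'es, M. Owari, and M. B. Plenio, Power of symmetric extensions for entanglement detection, Phys. Rev. A \textbf{80}, 052306 (2009).

\bibitem{HOW2005} M. Horodecki, J. Oppenheim, and A. Winter, Partial quantum information, Nature \textbf{436}, 673 (2005).

\bibitem{Horn2012} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed. (Cambridge University Press, 2012).

\bibitem{Faulkner2022} T. Faulkner, S. Hollands, B. Swingle, and Y. Wang, Approximate recovery and relative entropy I: General von Neumann subalgebras, Commun. Math. Phys. \textbf{389}, 349 (2022).

\end{thebibliography}
\end{document}
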